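# The essential algebra and the simple modules of the shifted Burnside functor for an arbitrary shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coşkun and Muslumov determined the essential algebras $\widehat{kB_T}(G)$ of the shifted Burnside biset functor, and their simple modules, when $T$ is abelian and $|T|$ is invertible in $k$. We determine these algebras for every finite group $T$ of invertible order. With no hypothesis on $T$ or on the commutative ring $k$, we classify their simple modules. We also classify all simple $kB_T$-modules and find all their minimal groups. Applications include an exact semisimplicity criterion.

## 1. Introduction

All groups are finite, $T$ is a fixed group, and $k$ is a nonzero commutative ring. We write $c_x$ for the conjugation $y\mapsto xyx^{-1}$.

Let $\mathcal P$ be the category whose objects are the finite groups and whose morphisms from $H$ to $G$ form the Burnside module $\mathcal P(G,H)=kB(G\times H\times T)$. We regard a $G\times H\times T$-set as a $(G,H)$-biset with a commuting $T$-action. Composition is induced by $U\times_HU'$ with the diagonal $T$-action.

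Modules over the shifted Burnside functor $kB_T$ are the $k$-linear functors $\mathcal P\to k\text{-Mod}$; see [R1]. A *minimal group* of a module $S$ is a group $G$ of least order with $S(G)\ne0$. The *essential algebra* is
$$\widehat{kB_T}(G)=\mathcal P(G,G)/I(G),$$
where $I(G)$ is spanned by the morphisms that factor through groups of order less than $|G|$.

### 1.1. Previous results

Romero [R2] described $\widehat{kB_T}(G)$ when $\gcd(|G|,|T|)=1$, and when $G$ and $T$ are abelian and $k$ is a field of characteristic $0$.

The best result to date is due to Coşkun and Muslumov [CM, Theorems 6.3 and 6.4]. If **$T$ is abelian and $|T|\in k^\times$**, then
$$\widehat{kB_T}(G)\cong\prod_{\widetilde A}\operatorname{Mat}_{|\widetilde A|}\bigl(k\operatorname{Out}_T(A)\bigr),\tag{1}$$
where $\widetilde A$ runs over the linkage classes of reduced subgroups of $G\times T$. This parametrizes the simple modules of the essential algebra under the same two hypotheses. For nonabelian $T$, they describe the algebra when no nontrivial quotient of $G$ is a section of $T$.

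The simple $kB_T$-modules were classified by Romero [R1] for $T$ of prime order. For arbitrary $T$ and a field of characteristic $0$, Bouc [B3] described the simple modules that are subquotients of $kB_T$, together with their evaluations and minimal groups. He also gave an example with non-isomorphic minimal groups.

### 1.2. Notation

Following [B3], a *group over $T$* is a group $X$ with a homomorphism $\phi=\phi_X:X\to T$. Two such groups $X,Y$ are *isomorphic* if there are a group isomorphism $\alpha:X\to Y$ and $t\in T$ with $\phi_Y\alpha=c_t\phi_X$. Fix a set $\mathcal X$ of representatives of the isomorphism classes. We write $G_T$ for $G\times T$ with its second projection; its subgroups are also groups over $T$.

Put $N_X=\ker\phi$ and
$$O_X=\{[\alpha]\in\operatorname{Out}(X):\ \phi\alpha=c_t\phi\text{ for some }t\in T\}.$$
Let $\Omega_X\trianglelefteq O_X$ consist of the classes that contain an automorphism fixing $N_X$ pointwise.

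Call $M\trianglelefteq X$ *admissible* if $M\cap N_X=1$. In that case $x\mapsto(xM,\phi(x))$ embeds $X$ in $X/M\times T$. The elements $t\in T$ for which $(1,t)$ normalizes the image form the group
$$T_M=\{t\in T:\ t\phi(x)t^{-1}\in\phi(xM)\text{ for all }x\in X\}.$$
For $t\in T_M$, conjugation by $(1,t)$ induces the automorphism $\alpha_{M,t}$ of $X$ characterized by
$$\alpha_{M,t}(x)M=xM,\qquad \phi\,\alpha_{M,t}=c_t\phi.$$
It fixes $N_X$ pointwise, and $\alpha_{M,\phi(m)}=c_m$ for $m\in M$. We therefore obtain a homomorphism
$$\omega_M:W_M:=T_M/\phi(M)\longrightarrow\Omega_X .$$
Put
$$\Sigma_M=\omega_M(W_M),\qquad \tau_M=\sum_{w\in W_M}\omega_M(w)\in kO_X .$$

Let $\Pi_X(G)$ be the set of surjective homomorphisms $X\to G$ with admissible kernel, taken modulo $\operatorname{Inn}(G)$. It is a right $O_X$-set under composition. If it is nonempty, then $X$ embeds in $G_T$, so this happens for only finitely many $X\in\mathcal X$. When $X$ and $G$ are given, $\pi_1,\dots,\pi_r$ denote representatives of the $O_X$-orbits on $\Pi_X(G)$, and $M_i=\ker\pi_i$.

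Finally, let $\operatorname{Irr}_G(\Omega_X)$ be the set of irreducible complex characters $\chi$ of $\Omega_X$ with the following property: among the admissible $M$ with $\langle\chi,1\rangle_{\Sigma_M}\neq0$, there is one of largest order with $X/M\cong G$. Put
$$\varepsilon_{X,G}=\sum_{\chi\in\operatorname{Irr}_G(\Omega_X)}f_\chi ,$$
where $f_\chi$ is the primitive central idempotent of $\chi$. We shall see that $\varepsilon_{X,G}$ is a central idempotent of $\mathbb Z[1/|T|]\,O_X$.

### 1.3. New results

**Theorem A.** *Let $G$ and $T$ be any finite groups, and suppose $|T|\in k^\times$.*

1. *There is an isomorphism of $k$-algebras*
$$\widehat{kB_T}(G)\cong\prod_{X\in\mathcal X}\operatorname{End}_{kO_X}\bigl(k\Pi_X(G)\,\varepsilon_{X,G}\bigr).$$
2. *This algebra is free over $k$, of rank independent of $k$. It is Morita equivalent to $\prod_XkO_X\,\varepsilon_{X,G}$.*
3. *If $k$ is an algebraically closed field, then*
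$$\widehat{kB_T}(G)\cong\prod_{X\in\mathcal X}\ \prod_{\chi\in\operatorname{Irr}_G(\Omega_X)/O_X}\operatorname{Mat}_{m(\chi)}\bigl(k_{\theta_\chi}[O_{X,\chi}/\Omega_X]\bigr).$$
*Here $O_{X,\chi}$ is the stabilizer of $\chi$, the twisted group algebra is the one attached to $\chi$ by Clifford theory, and*
$$m(\chi)=\sum_{i=1}^r\sum_{\chi'}\langle\chi',1\rangle_{\Sigma_{M_i}},$$
*with $\chi'$ running over the $O_X$-orbit of $\chi$.*

For abelian $T$, part 1 specializes to (1); see §6.1. The invertibility hypothesis cannot be dropped from Theorem A (Remark 6.3). For simple modules, however, both hypotheses of [CM] can be removed.

Call $(X,V)$ a *seed* if $X\in\mathcal X$, $V$ is a simple $kO_X$-module taken up to isomorphism, and $\tau_MV\ne0$ for some admissible $M$. The last condition is automatic when $|T|\in k^\times$, since the trivial subgroup gives $\tau_1=|C_T(\phi(X))|$.

**Theorem B.** *Let $T$ be any finite group and $k$ any commutative ring.*

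1. *There is a bijection $(X,V)\mapsto S_{X,V}$ from the seeds to the isomorphism classes of simple $kB_T$-modules.*
2. *Up to isomorphism, the minimal groups of $S_{X,V}$ are exactly the groups $X/M$, where $M$ has largest order among the admissible subgroups with $\tau_MV\neq0$.*
3. *The simple $\widehat{kB_T}(G)$-modules are, without repetition, the modules $S_{X,V}(G)$ for which $G$ is a minimal group of $S_{X,V}$. For these there is an isomorphism of $k$-modules*
$$S_{X,V}(G)\cong\bigoplus_{i=1}^r\tau_{M_i}V .$$

Section 6 contains the following consequences.

- We decide when $\widehat{kB_T}(G)$ is semisimple, over any field. In characteristic $0$ it always is.
- The vanishing criterion underlying [CM] fails for every nonabelian $T$.
- For nilpotent $T$ and a field in which $|T|\ne0$, minimal groups are always unique if and only if $T$ is abelian of squarefree exponent.

When $|T|\notin k^\times$, we determine the simple modules of the essential algebra but not its full ring structure.

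Our method is to embed $\mathcal P$ in a category whose objects are all groups over $T$. In that category Bouc's factorization of transitive bisets [B1, Lemma 2.3.26] is available again. The full subcategory on the subgroups of $T$ appears in [B2], and admissible subgroups appear in [B3] and [CM]. The isomorphism in Theorem A is modelled on the Boltje–Danz description of the bifree double Burnside algebra [BD]. The formula in Theorem B(3) is modelled on Webb's formula for simple global Mackey functors [W].

## 2. Graded bisets

Let $X,Y$ be groups over $T$. A *graded $(Y,X)$-biset* is a finite $(Y,X)$-biset $U$ with a degree map $d:U\to T$ such that
$$d(yux)=\phi(y)\,d(u)\,\phi(x).$$
Isomorphisms are required to preserve degrees. The *stabilizer* of $u\in U$ is $\{(y,x):yu=ux\}\le Y\times X$. A transitive graded biset is determined up to isomorphism by the stabilizer and the degree of any one point.

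Let $\mathcal C(Y,X)$ be the free $k$-module on the isomorphism classes of transitive graded $(Y,X)$-bisets. We identify a graded biset with the sum of its orbits. The product $U\times_YU'$, graded by $d[u,u']=d(u)d(u')$, makes $\mathcal C$ a $k$-linear category. The identity of $X$ is the biset $X$ graded by $\phi$.

The opposite $U^{\mathrm{op}}$ is the set $U$ with actions $x\cdot u\cdot y=y^{-1}ux^{-1}$ and degree $d(u)^{-1}$. Taking opposites reverses composition.

**Lemma 2.1.** *The category $\mathcal P$ is isomorphic to the full subcategory of $\mathcal C$ on the objects $G_T$.*

*Proof.* For a graded $(G_T,H_T)$-biset $U$, put $U_1=d^{-1}(1)$. This is a $(G,H)$-biset with the commuting $T$-action $t*u=(1,t)u(1,t)^{-1}$.

Conversely, let $F$ be a $(G,H)$-biset with a commuting $T$-action. Make $F\times T$ a graded biset by
$$(g,a)(f,t)(h,b)=(a*(gfh),\,atb),\qquad d(f,t)=t.$$
Then $(F\times T)_1\cong F$, and $(u,t)\mapsto u(1,t)$ is an isomorphism $U_1\times T\to U$. So the two constructions are mutually inverse. They preserve disjoint unions and identity bisets.

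It remains to compare compositions. A point of degree $1$ in $U\times_{H_T}U'$ has a representative in $U_1\times U'_1$, obtained by moving an element of $1\times T$ across the product. Two such representatives differ by an element of $H\times1$. Hence $(U\times_{H_T}U')_1\cong U_1\times_HU'_1$, and $T$ acts diagonally. ∎

Let $\alpha:X\to Y$ be a homomorphism and let $t\in T$ satisfy $\phi_Y\alpha=c_t\phi_X$. We write $[\alpha,t]\in\mathcal C(Y,X)$ for the biset $Y$, with $X$ acting on the right through $\alpha$, graded by $d(y)=\phi(y)t$. The point $y$ has the graph of $c_y\alpha$ as its stabilizer. Therefore
$$[\alpha',t']=[\alpha,t]\iff(\alpha',t')=(c_y\alpha,\ \phi(y)t)\text{ for some }y\in Y.\tag{2}$$
Also $[\beta,s][\alpha,t]=[\beta\alpha,st]$, via $[z,y]\mapsto z\beta(y)$. If $\alpha$ is bijective, then $[\alpha,t]$ is invertible, with inverse $[\alpha^{-1},t^{-1}]=[\alpha,t]^{\mathrm{op}}$.

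For $L\le Y\times X$, let $p_1(L),p_2(L)$ be the two projections, and put $k_1(L)=\{y:(y,1)\in L\}$ and $k_2(L)=\{x:(1,x)\in L\}$. The *rank* of a transitive graded biset with a point stabilizer $L$ is
$$|p_1(L):k_1(L)|=|p_2(L):k_2(L)|.$$

**Lemma 2.2.**

1. *A transitive graded biset of rank $n$ factors in $\mathcal C$ through an object of order $n$.*
2. *Every orbit of a product $U\times_ZU'$ has rank at most $|Z|$.*
3. *If $|X|=|Y|=n$, the transitive graded $(Y,X)$-bisets of rank $n$ are the $[\alpha,t]$ with $\alpha$ bijective.*

*Proof.* Choose a point of a transitive graded $(Y,X)$-biset, with stabilizer $L$ and degree $t$. Then $\phi(y)t=t\phi(x)$ for $(y,x)\in L$. In particular $k_1(L)\le N_Y$ and $k_2(L)\le N_X$. So $Z=p_2(L)/k_2(L)$ is a group over $T$. Let $\alpha:Z\to p_1(L)/k_1(L)$ be the isomorphism given by Goursat's lemma.

Let $a\in\mathcal C(Y,Z)$ be $Y/k_1(L)$, with $Z$ acting through $\alpha$ and with $d(yk_1(L))=\phi(y)t$. Let $b\in\mathcal C(X,Z)$ be $X/k_2(L)$, graded by $\phi$. Then $ab^{\mathrm{op}}$ is transitive, and its point $[k_1(L),k_2(L)]$ has stabilizer $L$ and degree $t$. This proves (1). In the situation of (3), $L$ is the graph of an isomorphism $\alpha:X\to Y$, and the biset is $[\alpha,t]$.

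For (2), let $L$ be the stabilizer of $[u,u']$. It consists of the pairs $(y,x)$ such that $yu=uz$ and $zu'=u'x$ for some $z\in Z$. The elements $z$ that occur form a subgroup of $Z$. The rule $z\mapsto xk_2(L)$ is a well-defined surjection from this subgroup onto $p_2(L)/k_2(L)$. ∎

Let $\mathcal C_{<n}$ be the ideal of $\mathcal C$ spanned by the morphisms that factor through objects of order less than $n$. By Lemma 2.2, $\mathcal C_{<n}(Y,X)$ has as a basis the transitive graded bisets of rank less than $n$. Let $\Gamma_X$ be the group of all $[\alpha,t]$ with $\alpha\in\operatorname{Aut}(X)$. We obtain
$$\mathcal C(X,X)=k\Gamma_X\oplus\mathcal C_{<|X|}(X,X),\tag{3}$$
$$\mathcal C(Y,X)=\mathcal C_{<|X|}(Y,X)\quad\text{if }|Y|\le|X|\text{ and }Y\not\cong X\text{ over }T.\tag{4}$$

By (2), the rule $[\alpha,t]\mapsto[\alpha]$ defines a surjection $\Gamma_X\to O_X$. Its kernel is
$$K_X=\{[\mathrm{id},t]:t\in C_T(\phi(X))\},$$
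whose order divides $|T|$.

For admissible $M$, the rule $t\mapsto[\alpha_{M,t},t]$ defines a lift $\widetilde\omega_M:W_M\to\Gamma_X$ of $\omega_M$. Its image contains $K_X$. Put $\widetilde\tau_M=\sum_{w\in W_M}\widetilde\omega_M(w)$. Then
$$\gamma\,\widetilde\tau_M=\widetilde\tau_M\qquad(\gamma\in K_X).\tag{5}$$

## 3. Embeddings in $G\times T$

Let $\pi:X\to G$ be a surjection with admissible kernel. Let $j_\pi=(\pi,\phi):X\to G_T$ be the resulting embedding, and put
$$A_\pi=j_\pi(X),\qquad b_\pi=[j_\pi,1]\in\mathcal C(G_T,X).$$
The biset $b_\pi$ is transitive of rank $|X|$. If $\pi$ is the projection $X\to X/M$, we write $b_M$. Note that
$$G\times T=A_\pi\,(1\times T).\tag{6}$$

**Lemma 3.1.** *The stabilizer in $O_X$ of $\pi\in\Pi_X(G)$ is $\Sigma_{\ker\pi}$. The map $\pi\mapsto A_\pi$ induces a bijection from $\Pi_X(G)/O_X$ to the set of conjugacy classes of subgroups of $G_T$ that project onto $G$ and are isomorphic to $X$ over $T$.*

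*Proof.* Put $M=\ker\pi$. By definition $\pi\alpha_{M,t}=\pi$. Conversely, suppose $[\alpha]\in O_X$ fixes the class of $\pi$. Since $\pi$ is onto, we may change $\alpha$ by an inner automorphism so that $\pi\alpha=\pi$. Choose $t$ with $\phi\alpha=c_t\phi$. Then $j_\pi\alpha=c_{(1,t)}j_\pi$, so $t\in T_M$ and $\alpha=\alpha_{M,t}$.

If $\phi\alpha=c_t\phi$, then $A_\pi={}^{(1,t)}A_{\pi\alpha}$. Conversely, if $A_\pi$ and $A_{\pi'}$ are conjugate, then $A_\pi={}^{(1,t)}A_{\pi'}$ for some $t$, by (6). The automorphism $\alpha=j_\pi^{-1}c_{(1,t)}j_{\pi'}$ then satisfies $\pi\alpha=\pi'$ and $\phi\alpha=c_t\phi$.

Finally, suppose $A\le G_T$ projects onto $G$, and let $\beta:X\to A$ be an isomorphism with $p_2\beta=c_t\phi$. Then $A={}^{(1,t)}A_{p_1\beta}$. ∎

**Lemma 3.2.**

1. *We have $b_\pi=b_{\pi'}$ if and only if $\pi=\pi'$ in $\Pi_X(G)$. Moreover $b_\pi[\alpha,t]=b_{\pi\alpha}$ for $[\alpha,t]\in\Gamma_X$.*
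2. *Every transitive graded $(G_T,X)$-biset of rank $|X|$ is either $b_\pi$ with $\pi\in\Pi_X(G)$, or $u\,b_\pi$ with $|H|<|G|$, $\pi\in\Pi_X(H)$ and $u\in\mathcal C(G_T,H_T)$.*
3. *Modulo $\mathcal C_{<|X|}$, we have $b_\pi^{\mathrm{op}}b_\pi\equiv\widetilde\tau_{\ker\pi}$. If $\pi,\pi'\in\Pi_X(G)$ lie in different $O_X$-orbits, then $b_\pi^{\mathrm{op}}b_{\pi'}\equiv0$.*

*Proof.* (1) Both statements follow from equation (2). For the second, observe that
$$b_\pi[\alpha,t]=[j_\pi\alpha,t]=[c_{(1,t)}j_{\pi\alpha},t]=b_{\pi\alpha}.$$

(2) Since $G_T\to T$ is onto, the biset has a point of degree $1$. Its stabilizer has the form
$$\{((g,\phi(x)),x):(g,x)\in L\}$$
for a subgroup $L\le G\times X$. Having rank $|X|$ means that $p_2(L)=X$ and $k_2(L)\cap N_X=1$.

Put $H=p_1(L)/k_1(L)$, and define $\pi:X\to H$ by $\pi(x)=gk_1(L)$ for $(g,x)\in L$. This is a surjection with admissible kernel $k_2(L)$. Let $u$ be the $(G_T,H_T)$-biset $(G/k_1(L))\times T$, graded by its second coordinate. Then $ub_\pi$ is transitive, and its base point has degree $1$ and the stabilizer displayed above. So the given biset is $ub_\pi$. Either $|H|<|G|$, or $H=G$ and $u$ is the identity.

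(3) The product $b_\pi^{\mathrm{op}}b_{\pi'}$ is the set $G\times T$, graded by the second coordinate, with actions $x\cdot y\cdot x'=j_\pi(x)\,y\,j_{\pi'}(x')$. The orbit of $y$ has rank $|A_\pi\cap{}^yA_{\pi'}|$. This equals $|X|$ exactly when $A_\pi={}^yA_{\pi'}$. By Lemma 3.1, that never happens if $\pi$ and $\pi'$ lie in different orbits.

Now let $\pi=\pi'$ and $M=\ker\pi$. By (6), the orbits of rank $|X|$ are the cosets $A_\pi(1,t)$ with $t\in T_M$. They are indexed by $T_M/\phi(M)$. The point $(1,t)$ has degree $t$, and its stabilizer is the graph of $\alpha_{M,t}$. Its orbit is therefore $[\alpha_{M,t},t]$. ∎

From now on we abbreviate $b_{\pi_i}$ to $b_i$.

## 4. Proof of Theorem B

A *module* over a $k$-linear category is a $k$-linear functor to $k$-Mod. The next lemma is standard; compare [B1, Chapter 4].

**Lemma 4.1.** *Let $\mathcal A'$ be a full subcategory of an essentially small $k$-linear category $\mathcal A$. Restriction gives a bijection, on isomorphism classes, from the simple $\mathcal A$-modules that do not vanish on $\mathcal A'$ to the simple $\mathcal A'$-modules.*

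*Proof.* A nonzero module $S$ is simple if and only if
$$S(Z)=\mathcal A(Z,Y)s\quad\text{for all }Y,Z\text{ and all }0\ne s\in S(Y).\tag{7}$$
So the restriction of a simple module is simple or zero.

First suppose $\mathcal A'$ has one object $Y$. Let $L$ be a simple $\mathcal A(Y,Y)$-module, and choose $0\ne s\in L$. Define a submodule $\mathcal K$ of $\mathcal A(-,Y)$ by
$$\mathcal K(Z)=\{a\in\mathcal A(Z,Y):(ba)s=0\text{ for all }b\in\mathcal A(Y,Z)\}.$$
The quotient $\mathcal A(-,Y)/\mathcal K$ has value $L$ at $Y$. If $a\notin\mathcal K(Z)$, there is $b$ with $(ba)s=s$, so $ba\equiv1_Y$ modulo $\mathcal K$. Hence the quotient is simple. If $S$ is any simple module with $S(Y)=L$, then by (7) the map $a\mapsto as$ is onto $S$ with kernel $\mathcal K$. This settles the one-object case.

The general case follows by applying the one-object case to both $\mathcal A$ and $\mathcal A'$. ∎

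**Step 1: simple $\mathcal C$-modules.** Let $X\in\mathcal X$, and let $V$ be a simple $k\Gamma_X$-module. View $V$ as a $\mathcal C(X,X)$-module by (3). Lemma 4.1 gives a unique simple $\mathcal C$-module $\mathbf S_{X,V}$ with value $V$ at $X$. By (4) and (7),
$$\mathbf S_{X,V}(Y)=0\quad\text{if }|Y|\le|X|\text{ and }Y\not\cong X.\tag{8}$$
Indeed, otherwise $V=\mathcal C(X,Y)\mathcal C(Y,X)V\subseteq\mathcal C_{<|X|}(X,X)V=0$.

Thus $\mathbf S_{X,V}$ determines $X$ and $V$. Every simple $\mathcal C$-module arises in this way: take $X\in\mathcal X$ of least order at which it is nonzero.

**Step 2: values on the objects $G_T$.** Put $\mathbf S=\mathbf S_{X,V}$. We claim the following.

- (a) If $\widetilde\tau_MV\ne0$, then $\mathbf S((X/M)_T)\ne0$.
- (b) If $\mathbf S(H_T)=0$ for all $H$ with $|H|<|G|$, then $\mathbf S(G_T)\cong\bigoplus_i\widetilde\tau_{M_i}V$.

Statement (a) holds because $b_M^{\mathrm{op}}b_M$ acts on $V$ as $\widetilde\tau_M$.

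For (b), let $a\in\mathcal C(G_T,X)$ be transitive. By Lemmas 2.2 and 3.2, one of the following holds:

- $a=b_i\gamma$ for some $i$ and some $\gamma\in\Gamma_X$;
- $a$ factors through an object of order less than $|X|$;
- $a$ factors through some $H_T$ with $|H|<|G|$.

In the last two cases, both $a$ and $a^{\mathrm{op}}$ act as zero on $\mathbf S$, by (8) and the hypothesis of (b). Now (7), applied from $X$ to $G_T$, gives $\mathbf S(G_T)=\sum_ib_iV$. Applied from $G_T$ to $X$, it shows that the map
$$\mathbf S(G_T)\to V^r,\qquad s\mapsto(b_i^{\mathrm{op}}s)_i$$
is injective. By Lemma 3.2(3), this map sends $\sum_jb_jv_j$ to $(\widetilde\tau_{M_i}v_i)_i$. This proves (b), including the case $r=0$.

**Step 3: restriction to $\mathcal P$.** Apply (b) to a group $G$ of least order with $\mathbf S(G_T)\ne0$, if there is one. Together with (a), this shows that $\mathbf S$ is nonzero on $\mathcal P$ if and only if $\widetilde\tau_MV\ne0$ for some admissible $M$.

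In that case $V^{K_X}\neq0$ by (5). Since $K_X$ is normal and $V$ is simple, $K_X$ acts trivially. Thus $V$ is a $kO_X$-module, and $\widetilde\tau_MV=\tau_MV$. So the simple $\mathcal C$-modules that do not vanish on $\mathcal P$ correspond exactly to the seeds. Define $S_{X,V}(G)=\mathbf S_{X,V}(G_T)$. Lemmas 2.1 and 4.1 now give part 1 of Theorem B.

Let $M$ have largest order subject to $\tau_MV\ne0$, and let $G$ be a minimal group of $S_{X,V}$. By (a), $S_{X,V}(X/M)\ne0$, so $|G|\le|X/M|$. By (b), $G\cong X/M_i$ for some $i$ with $\tau_{M_i}V\neq0$, so $|G|\ge|X/M|$. Hence $X/M$ is minimal and $|M_i|=|M|$. This proves part 2.

By Lemma 4.1, the simple $\mathcal P(G,G)$-modules are, without repetition, the nonzero values $S(G)$ of the simple $\mathcal P$-modules $S$. If $G$ is minimal for $S$, then $I(G)S(G)=0$. Otherwise $S(H)\neq0$ for some smaller $H$, and (7) gives $I(G)S(G)=S(G)$. With (b), this proves part 3. ∎

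## 5. Proof of Theorem A

In this section $|T|\in k^\times$ and $R=\mathbb Z[1/|T|]$. For admissible $M$, put $e_M=\tau_M/|W_M|$. This is the averaging idempotent of the subgroup $\Sigma_M$.

### 5.1. Central idempotents

The order of $O_X$ need not be invertible in $k$. Nevertheless, the ideals generated by the $e_M$ are direct factors of $kO_X$, for the following reason.

**Lemma 5.1.** *Every prime divisor of $|\Omega_X|$ divides $|T|$.*

*Proof.* Put $N=N_X$. Let $\mathcal A_1$ be the group of automorphisms $\alpha$ of $X$ that fix $N$ pointwise and satisfy $[\alpha]\in O_X$. It maps onto $\Omega_X$.

Each $\alpha\in\mathcal A_1$ acts on $X/N\cong\phi(X)$ as conjugation by an element of $N_T(\phi(X))$. So the subgroup $\mathcal A_2\le\mathcal A_1$ acting trivially on $X/N$ has index dividing $|T|$.

The standard map $\alpha\mapsto(xN\mapsto\alpha(x)x^{-1})$ identifies $\mathcal A_2$ with the cocycle group $Z^1(X/N,Z(N))$. The coboundaries correspond to conjugations by elements of $Z(N)$, which are inner automorphisms. Hence the image of $\mathcal A_2$ in $\Omega_X$ is a quotient of $H^1(X/N,Z(N))$. This finite abelian group is annihilated by $|X/N|$, which divides $|T|$. ∎

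**Lemma 5.2.** *Let $\mathcal F$ be an $O_X$-stable set of admissible subgroups. Let $\eta_{\mathcal F}$ be the sum of the $f_\chi$ over the $\chi\in\operatorname{Irr}(\Omega_X)$ with $\langle\chi,1\rangle_{\Sigma_M}\neq0$ for some $M\in\mathcal F$. Then $\eta_{\mathcal F}$ lies in $R\Omega_X$ and is central in $RO_X$. The two-sided ideal of $kO_X$ generated by $\{e_M:M\in\mathcal F\}$ is $kO_X\,\eta_{\mathcal F}$.*

*Proof.* Write $\Omega=\Omega_X$ and $\eta=\eta_{\mathcal F}$. The set of characters in question is Galois stable. So $|\Omega|\eta\in\mathbb Z\Omega$, and $\eta\in R\Omega$ by Lemma 5.1. By Lemma 3.1, $\gamma\Sigma_M\gamma^{-1}=\Sigma_{\gamma(M)}$ for $\gamma\in O_X$. So the set of characters is also $O_X$-stable, and $\eta$ is central in $RO_X$.

Let $J_0$ be the ideal of $R\Omega$ generated by the $e_M$ with $M\in\mathcal F$. Since $e_M\eta=e_M$, we have $J_0\subseteq R\Omega\eta$.

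Suppose $R\Omega\eta/J_0\neq0$. This is a finitely generated $R$-module, so it remains nonzero after tensoring with $\overline{\mathbb F}_p$ for some prime $p\nmid|T|$. There is then a simple $\overline{\mathbb F}_p\Omega$-module on which $\eta$ acts as $1$ and all the $e_M$ act as $0$.

Since $p\nmid|\Omega|$, this module is the reduction of an irreducible representation in characteristic $0$. Reduction preserves the ranks of idempotents of $R\Omega$. So on that representation too, $\eta$ acts as $1$ and all the $e_M$ act as $0$. This contradicts the definition of $\eta$.

Thus $J_0=R\Omega\eta$, and the statement for $kO_X$ follows. ∎

Fix $G$. Let $J_X$ be the ideal of $kO_X$ generated by the $e_M$ with $|X/M|<|G|$. Put
$$P_X=k\Pi_X(G),\qquad\overline P_X=P_X/P_XJ_X,\qquad e_i=e_{M_i}.$$
By Lemma 3.1, $P_X\cong\bigoplus_ie_i\,kO_X$.

Apply Lemma 5.2 to the set of admissible $M$ with $|X/M|<|G|$, and to the set of admissible $M$ with $X/M\cong G$. Call the resulting idempotents $\eta$ and $\eta'$. By definition,
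$$\varepsilon_{X,G}=\eta'(1-\eta),$$
which is a central idempotent of $RO_X$. We have $J_X=kO_X\eta$ and $P_X=P_X\eta'$. Hence
$$\overline P_X\cong P_X\,\varepsilon_{X,G}.\tag{9}$$

### 5.2. The homomorphism

Since $|K_X|$ is invertible, we can identify $kO_X$ with the direct factor of $k\Gamma_X$ cut out by the averaging idempotent of $K_X$. Thus elements of $kO_X$ become morphisms in $\mathcal C(X,X)$, and $J_X$ becomes an ideal of $k\Gamma_X$. By (5), $\tau_M$ is identified with $\widetilde\tau_M$. For $M=\ker\pi$, Lemma 3.2 and the identity $\gamma^{\mathrm{op}}=\gamma^{-1}$ in $\Gamma_X$ give
$$b_\pi e_M=b_\pi,\qquad e_Mb_\pi^{\mathrm{op}}=b_\pi^{\mathrm{op}},\qquad b_\pi^{\mathrm{op}}b_\pi\equiv|W_M|\,e_M\pmod{\mathcal C_{<|X|}}.\tag{10}$$

Define
$$\Delta_X(Y)=\mathcal C(Y,X)/\mathcal C_{<|X|}(Y,X).$$
This is a functor from $\mathcal C$ to right $k\Gamma_X$-modules. The transitive graded bisets of rank $|X|$ form a basis of $\Delta_X(Y)$, and $\Gamma_X$ permutes this basis.

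By Lemma 3.2(1), $\Delta_X(G_T)=P_X\oplus Q_X$ as right modules, where $P_X$ is spanned by the $b_\pi$ and $Q_X$ by the other basis elements. By Lemma 3.2(2) and (10), each basis element of $Q_X$ is fixed by some $e_M\in J_X$. So $Q_X=Q_XJ_X$, and
$$\Delta_X(G_T)/\Delta_X(G_T)J_X=\overline P_X .$$
Through this identification, $\mathcal P(G,G)=\mathcal C(G_T,G_T)$ acts on $\overline P_X$ by $kO_X$-endomorphisms.

If $|H|<|G|$, the same reasoning applies to every basis element of $\Delta_X(H_T)$, so $\Delta_X(H_T)=\Delta_X(H_T)J_X$. Therefore $I(G)$ acts as zero on $\overline P_X$. We obtain an algebra homomorphism
$$\rho=(\rho_X):\widehat{kB_T}(G)\longrightarrow\prod_{X\in\mathcal X}\operatorname{End}_{kO_X}(\overline P_X).$$
Only finitely many factors are nonzero.

### 5.3. The homomorphism is bijective

Let $F_n$ be the image of $\mathcal C_{<n+1}(G_T,G_T)$ in $\widehat{kB_T}(G)$. Then $F_0=0$, and $F_n$ is the whole algebra for $n\ge|G||T|$.

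Let $\mathcal H_X$ be the algebra of $r\times r$ matrices $a=(a_{ij})$ with $a_{ij}\in e_i\,kO_X\,e_j$. It is identified with $\operatorname{End}_{kO_X}(P_X)$ by $a(b_j)=\sum_ib_ia_{ij}$. Since $\overline P_X\cong\bigoplus_ie_i(kO_X/J_X)$, the natural map
$$\mathcal H_X\to\operatorname{End}_{kO_X}(\overline P_X),\qquad a\mapsto\overline a,$$
is onto, and its kernel consists of the matrices with all entries in $J_X$.

Define a $k$-linear map $\beta_X:\mathcal H_X\to F_{|X|}$ by
$$\beta_X(a)=\sum_{i,j}|W_{M_j}|^{-1}\,b_i\,a_{ij}\,b_j^{\mathrm{op}} .$$
We prove four properties.

**(i)** $F_n=F_{n-1}+\sum_{X\in\mathcal X,\,|X|=n}\beta_X(\mathcal H_X)$.

Modulo $F_{n-1}$, the module $F_n$ is spanned by products $uv^{\mathrm{op}}$, where $X\in\mathcal X$ has order $n$ and $u,v\in\mathcal C(G_T,X)$ are transitive of rank $n$. If $u$ or $v$ is not of the form $b_\pi$, the product lies in $I(G)$ by Lemma 3.2(2). Otherwise it equals $b_i\gamma b_j^{\mathrm{op}}=b_i(e_i\gamma e_j)b_j^{\mathrm{op}}$ for some $i,j$ and some $\gamma\in\Gamma_X$.

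**(ii)** $\rho_X(F_{|X|-1})=0$, and $\rho_X\beta_Y=0$ if $Y\in\mathcal X$, $Y\ne X$ and $|Y|\le|X|$.

The first statement follows from the definition of $\Delta_X$. The second holds because $\Delta_X(Y)=0$ by (4).

**(iii)** $\rho_X\beta_X(a)=\overline a$.

By Lemma 3.2(3) and (10), in $\Delta_X(G_T)$ we have
$$\sum_{i,j}|W_{M_j}|^{-1}b_ia_{ij}b_j^{\mathrm{op}}\,b_l=\sum_ib_ia_{il}e_l=a(b_l).$$

**(iv)** If $\overline a=0$, then $\beta_X(a)\in F_{|X|-1}$.

In this case $\beta_X(a)$ is a linear combination of elements $b_i\gamma e_M\gamma'b_j^{\mathrm{op}}$, with $\gamma,\gamma'\in\Gamma_X$ and $|X/M|<|G|$. By (10), such an element is congruent modulo $\mathcal C_{<|X|}$ to
$$|W_M|^{-1}(b_i\gamma b_M^{\mathrm{op}})(b_M\gamma'b_j^{\mathrm{op}}).$$
This factors through $(X/M)_T$, so it lies in $I(G)$.

*Injectivity.* Let $z\in F_n\cap\ker\rho$ with $n\geq1$. By (i), write $z=z'+\sum_{|X|=n}\beta_X(a_X)$ with $z'\in F_{n-1}$. By (ii) and (iii), $0=\rho_X(z)=\overline{a_X}$ for each $X$ of order $n$. By (iv), $z\in F_{n-1}$. Descending induction gives $z=0$.

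*Surjectivity.* By (iii), the $X$-component of $\rho\beta_X(a)$ can be prescribed arbitrarily. By (ii), its other nonzero components belong to groups of order less than $|X|$. By induction on $|X|$, every factor of the product lies in the image of $\rho$.

Together with (9), this proves part 1 of Theorem A.

### 5.4. Parts 2 and 3

Write $\varepsilon=\varepsilon_{X,G}$. As a $k$-module, the factor indexed by $X$ is
$$\bigoplus_{i,j}e_i\,kO_X\varepsilon\,e_j\cong k\otimes_R\bigoplus_{i,j}e_i\,RO_X\varepsilon\,e_j .$$
Each $e_iRO_X\varepsilon e_j$ is a direct summand of $RO_X$, and hence is free over the principal ideal domain $R$. This gives freeness and the independence of the rank.

The $kO_X\varepsilon$-module $P_X\varepsilon\cong\bigoplus_ie_i\varepsilon\,kO_X$ is finitely generated and projective. Every admissible $M$ with $X/M\cong G$ lies in the $O_X$-orbit of some $M_i$. So by Lemma 5.2, the trace ideal of $P_X\varepsilon$ is $kO_X\eta'\varepsilon=kO_X\varepsilon$. Thus $P_X\varepsilon$ is a progenerator, which proves part 2.

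Now let $k$ be an algebraically closed field. By Lemma 5.1, $k\Omega_X$ is semisimple. Its simple right modules $L_\chi$ are indexed by the idempotents $f_\chi$, through reduction modulo $p$ if $k$ has characteristic $p$. We have
$$e_i\varepsilon\,k\Omega_X\cong\bigoplus_{\chi\in\operatorname{Irr}_G(\Omega_X)}L_\chi^{\oplus\langle\chi,1\rangle_{\Sigma_{M_i}}}.$$
Induce to $O_X$ and sum over $i$. Conjugate modules have isomorphic inductions, so
$$P_X\varepsilon\cong\bigoplus_{\chi\in\operatorname{Irr}_G(\Omega_X)/O_X}\bigl(\operatorname{Ind}_{\Omega_X}^{O_X}L_\chi\bigr)^{\oplus m(\chi)} .$$
Restriction to $\Omega_X$ shows that there are no nonzero homomorphisms between summands belonging to different orbits. By Clifford theory [CR, §11], the endomorphism algebra of $\operatorname{Ind}_{\Omega_X}^{O_X}L_\chi$ is a twisted group algebra of $O_{X,\chi}/\Omega_X$ over $k$. Part 3 follows. ∎

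## 6. Consequences

### 6.1. Abelian shifts

Let $T$ be abelian. Then $T_M=T$ and $\alpha_{M,t}=\mathrm{id}$ for every admissible $M$. Hence
$$\Sigma_M=1,\qquad\tau_M=|T|/|M|.$$
So $\Pi_X(G)$ is a free $O_X$-set. Also $\varepsilon_{X,G}=1$ if $G\cong X/M$ for an admissible $M$ of largest order, and $\varepsilon_{X,G}=0$ otherwise. Each nonzero factor in Theorem A(1) is therefore $\operatorname{Mat}_r(kO_X)$.

To compare with [CM], let $A\le G\times T$ project onto $G$. Such a subgroup is normal. By [CM, Theorem 3.6 and §4], $A$ is reduced exactly when it has no admissible subgroup of order greater than $|k_2(A)|$. Two reduced subgroups are linked exactly when they are isomorphic over $T$, and $\operatorname{Out}_T(A)=O_A$. By Lemma 3.1, $r=|\widetilde A|$. So we recover (1).

These group-theoretic descriptions of "reduced" and "linked" make sense for every $k$. With them, Theorem B gives the modular case left open in [CM].

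**Corollary 6.1.** *Let $T$ be abelian and let $k$ be a field of characteristic $p>0$. The simple $\widehat{kB_T}(G)$-modules correspond to the pairs $(\widetilde A,V)$, where $\widetilde A$ is a linkage class of reduced subgroups with $p\nmid|T:k_2(A)|$, and $V$ is a simple $k\operatorname{Out}_T(A)$-module. The module attached to $(\widetilde A,V)$ has dimension $|\widetilde A|\dim V$.*

*Proof.* An admissible $M$ satisfies $[X,M]\le M\cap N_X=1$. So the admissible subgroups are the subgroups of $Z(X)$ that meet $N_X$ trivially. This condition can be tested on Sylow subgroups. Hence the order of every admissible subgroup divides the largest such order $m$.

Since $\tau_M=|T|/|M|$, the pair $(X,V)$ is a seed if and only if $p\nmid|T|/m$. Its minimal groups are then the $X/M$ with $|M|=m$. Apply Theorem B(3). ∎

### 6.2. Semisimplicity

**Corollary 6.2.** *Let $G$ and $T$ be any finite groups and let $k$ be a field.*

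1. *If $|T|\ne0$ in $k$, then $\widehat{kB_T}(G)$ is a symmetric algebra. In characteristic $0$ it is semisimple.*
2. *In characteristic $p>0$, it is semisimple if and only if $p\nmid|T|$ and $p\nmid|O_{X,\chi}|$ for all $X\in\mathcal X$ and all $\chi\in\operatorname{Irr}_G(\Omega_X)$.*

*Proof.* Part 1 follows from Theorem A(2), since both properties pass to direct factors and are Morita invariant.

Suppose $p\nmid|T|$. The algebra is defined over the perfect field $\mathbb F_p$, so we may assume that $k$ is algebraically closed. A twisted group algebra over $k$ is semisimple exactly when $p$ does not divide the order of the group. Apply Theorem A(3) and Lemma 5.1.

Suppose $p\mid|T|$, and let $z=[(G\times G\times T)/(\Delta(G)\times1)]\in\mathcal P(G,G)$, where $\Delta(G)$ is the diagonal. Composing a set $U$ with $z$ on either side gives $U\times T$ with the diagonal $T$-action. So $z$ is central and $z^2=|T|z=0$.

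As a $(G,G)$-biset, $z$ is a union of identity bisets, which have rank $|G|$. By Lemma 2.2(2) for the trivial shift, $z$ is not an orbit of any $U\times_HU'$ with $|H|<|G|$. Hence $z\notin I(G)$. The essential algebra thus has a nonzero central nilpotent element, and it is not semisimple. ∎

**Remark 6.3.** Take $G=1$, $T=C_{p^2}$ and a field $k$ of characteristic $p$. Then
$$\widehat{kB_T}(1)=kB(T)\cong k[x,y]/(x,y)^2,$$
with $x=[T/1]$ and $y=[T/C_p]$. This algebra is not self-injective. So it is not Morita equivalent to a product of direct factors of group algebras, twisted or not. Theorem A therefore needs its invertibility hypothesis.

### 6.3. Star-factorable subgroups

For $D_1\le G\times H\times T$ and $D_2\le H\times G\times T$, put
$$D_1*D_2=\{(g,g',t):(g,h,t)\in D_1\text{ and }(h,g',t)\in D_2\text{ for some }h\in H\}.$$
A subgroup of this form with $|H|<|G|$ is called *$*$-factorable*.

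The proof of (1) in [CM] rests on the fact that $*$-factorable subgroups give zero classes in the essential algebra when $T$ is abelian and $|T|\in k^\times$. Romero's examples [R2, §4] already show that the natural generators are harder to control in general. In fact the vanishing property characterizes abelian groups.

**Corollary 6.4.** *Let $T$ be nonabelian and $|T|\in k^\times$. There are an abelian group $G$ and a $*$-factorable $D\le G\times G\times T$ such that $(G\times G\times T)/D$ has nonzero class in $\widehat{kB_T}(G)$.*

*Proof.* Zassenhaus [Z] proved that a finite group is abelian if the normalizer of each abelian subgroup equals its centralizer. So $T$ has an abelian subgroup $X$ with $N_T(X)\ne C_T(X)$. Let $\phi$ be the inclusion. Every subgroup of $X$ is admissible, and
$$\Omega_X=O_X=N_T(X)/C_T(X)\ne1,\qquad\Sigma_1=1,\qquad\Sigma_X=O_X .$$

Choose a nontrivial $\chi\in\operatorname{Irr}(O_X)$, and choose $M$ of largest order with $\langle\chi,1\rangle_{\Sigma_M}\ne0$. Then $M\neq X$, so $G=X/M\ne1$. The idempotent $e_M\varepsilon_{X,G}$ of $RO_X$ is nonzero. The right ideal it generates is a nonzero free $R$-summand, so the idempotent remains nonzero in $kO_X$. By (9), the image of $b_M$ in $\overline P_X$ is nonzero.

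The morphism $b_Mb_M^{\mathrm{op}}$ multiplies this image by the unit $|W_M|$. Hence $b_Mb_M^{\mathrm{op}}\notin I(G)$. Under Lemma 2.1, this morphism is $(G\times G\times T)/D$ with
$$D=\{(xM,xM,x):x\in X\}=\{(xM,1,x):x\in X\}*\{(1,xM,x):x\in X\}.$$
This is a factorization through the trivial group. ∎

**Example.** Let $T=S_3$ and $G=C_3$, with $6\in k^\times$. Five groups $X$ contribute to Theorem A.

Four are the groups $C_3\times K$ with $K=1,C_2,C_3,S_3$. They have $J_X=0$ and give factors of ranks $2,2,4,2$.

The fifth is $C_3$ with its inclusion in $S_3$. Here $O_X=C_2$, the set $\Pi_X(G)$ is regular, and $\varepsilon_{X,G}$ is the idempotent of the sign character. This gives one more factor $k$, although the corresponding subgroups of $G\times G\times T$ are $*$-factorable. The essential algebra has rank $11$.

### 6.4. Uniqueness of minimal groups

The next result extends Romero's uniqueness theorem for $T$ of prime order [R1]. The construction in part 2 is modelled on Bouc's example in [B3].

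**Corollary 6.5.**

1. *Suppose that $|T|$ is squarefree, or that $T$ is abelian of squarefree exponent. Then, for any $k$, every simple $kB_T$-module has a unique minimal group up to isomorphism.*
2. *Suppose that $k$ is a field in which $|T|\neq0$, and that some Sylow subgroup of $T$ is not elementary abelian. Then some simple $kB_T$-module has two non-isomorphic minimal groups.*

*In particular, for nilpotent $T$ and such a field, uniqueness holds for all simple modules if and only if $T$ is abelian of squarefree exponent.*

*Proof.* (1) By Theorem B(2), it suffices to show that admissible subgroups $M,M'$ of the same order give isomorphic quotients. Observe that if $L$ is a complement to $\phi(M)$ in $\phi(X)$, then $\phi^{-1}(L)$ is a complement to $M$ in $X$.

If $|T|$ is squarefree, then $\phi(M)$ and $\phi(M')$ are normal Hall subgroups of $\phi(X)$ of the same order, so they coincide. They have a complement $L$ by the Schur–Zassenhaus theorem. Hence $X/M\cong\phi^{-1}(L)\cong X/M'$.

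If $T$ is abelian of squarefree exponent, then $M$ and $M'$ are central, complemented and isomorphic. So $M\times X/M\cong X\cong M\times X/M'$. The Krull–Remak–Schmidt theorem gives $X/M\cong X/M'$.

(2) Let $P$ be a Sylow $p$-subgroup of $T$ with Frattini subgroup $\Phi(P)\neq1$. Choose $C\le\Phi(P)\cap Z(P)$ of order $p$, and a prime $q\ne p$. Let $Q=\mathbb F_q[P/C]$, on which $P$ acts with kernel $C$. Put
$$X=C\times(Q\rtimes P),$$
and let $\phi$ be the projection onto $P\le T$.

An admissible $M$ centralizes $N_X\supseteq Q$. So $\phi(M)\le C$ and $|M|\le p$. The central subgroups
$$M=1\times C,\qquad M'=\{(c,c):c\in C\}$$
are admissible of order $p$. For every admissible subgroup, the element $\tau$ acts on the trivial module $k$ as a divisor of $|T|$, hence as a nonzero scalar. By Theorem B(2), both
$$X/M\cong C\times\bigl(Q\rtimes(P/C)\bigr)\qquad\text{and}\qquad X/M'\cong Q\rtimes P$$
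are minimal groups of $S_{X,k}$.

Their Sylow $p$-subgroups are $C\times P/C$ and $P$. Since $C\le\Phi(P)$, the first needs one more generator than the second. So the two minimal groups are not isomorphic. ∎
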